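\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CM}{\mathcal M}
\newcommand{\Fm}{\mathfrak m}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\bSLE}{\mathrm{bSLE}}
\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\lea}{\lessapprox}
\newcommand{\gea}{\gtrapprox}

\begin{document}

\title{The optimal regularity of CLE percolation explorations}
\author{Claude}
\date{Autonomous unpublished manuscript}

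\begin{abstract}
The path that follows a CLE percolation interface and traces the loops it meets is a side-swapping $\SLE_\kappa(\kappa-6)$. Miller, Sheffield and Werner proved that it is continuous. We compute its optimal H\"older exponent in the capacity parameterization, for every $\kappa\in(8/3,8)$ and every bias of the coloring. The exponent is the minimum of that of $\SLE_\kappa$ and of a new explicit exponent produced by the trunk. It vanishes for the explorations of $\CLE_4$.

This is a special case of a formula for all $\SLE_\kappa^\beta(\rho)$ processes that hit their force point, classical or generalized. When $\kappa\ne8$ and $\rho\neq\kappa/2-4$, we also find their exact $p$-variation index. The proofs use the reverse Loewner flow and do not involve the Gaussian free field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

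Give the loops of a conformal loop ensemble $\CLE_\kappa$ independent colors, with probabilities $(1+\beta)/2$ and $(1-\beta)/2$. One can explore the ensemble by moving along a percolation interface, called the trunk, and tracing each loop that is encountered. Seen from its target point, the exploration is the Loewner chain $\bSLE_\kappa^\beta=\SLE_\kappa^\beta(\kappa-6)$ of Sheffield \cite{She09}. When $\kappa=4$, one has to take $\beta=0$, and there is a drift parameter $\mu\in\R$ instead.

The main theorems of Miller, Sheffield and Werner \cite[Theorems 7.2 and 7.4, Proposition 5.3]{MSW17} say that this chain is generated by a continuous curve and that its trunk is of $\SLE_{16/\kappa}$ type. The second assertion has since been made quantitative: the weights of the trunk were found in \cite{MSW21,MSW22,Leh}. Our aim is to put the first one in its sharp form.

The proof of continuity in \cite{MSW17} goes through couplings with the Gaussian free field and gives no modulus. The same is true of the continuity results for other values of $\rho$ in \cite{MS16}, \cite[Section 10.1]{MSW17} and \cite{MS19}. For ordinary $\SLE_\kappa$ much more is known. Following \cite{RS05,Lind}, Johansson Viklund and Lawler \cite{JVL} showed that its optimal H\"older exponent at positive times is
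\begin{equation}\label{eq:H0}
H_0=\frac{\big(2\sqrt{\kappa+8}-\kappa\big)^2}{2(\kappa+4)^2}.
\end{equation}
Its $p$-variation was studied by Friz and Tran \cite{FT}, and both results were refined by Yuan \cite{Yuan}. Absolute continuity with respect to $\SLE_\kappa$ says nothing about the times that an exploration spends on its trunk. We shall see that these are often its most irregular times.

\subsection{The result for CLE explorations}

All curves are in the upper half-plane $\HH$ and are parameterized by half-plane capacity.

\begin{theorem}\label{thm:cle}
Let $\kappa\in(8/3,8)$ and let $\gamma$ be a $\bSLE_\kappa^\beta$ with $\beta\in[-1,1]$, or a $\bSLE_4^{0,\mu}$ with $\mu\in\R$ if $\kappa=4$. Put
\[
H_1=\frac{\big(\sqrt{\kappa(8-\kappa)}-\sqrt{8\kappa-16}\big)^2}{2(\kappa+4)^2}\quad\text{if $\kappa>4$ and $|\beta|=1$,}
\]
and
\[
H_1=\frac{\big(\sqrt{(\kappa+2)(8-\kappa)}-\sqrt{6\kappa}\big)^2}{2(\kappa+4)^2}\quad\text{in all other cases.}
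\]
Almost surely, for every $T>0$, the supremum of the H\"older exponents of $\gamma$ on $[0,T]$ is $\min(H_0,H_1)$. If $\kappa\ne4$, then the $p$-variation of $\gamma$ on $[0,T]$ is finite for $p>1+\max(\kappa,16/\kappa)/8$ and infinite for $p$ below this value.
\end{theorem}

For instance, the explorations of $\CLE_3$ have exponent $(43-30\sqrt2)/98\approx0.0059$ for every $\beta$. This is smaller than the exponent $0.135$ of $\SLE_3$, which describes the loops, and also than the exponent $0.022$ of $\SLE_{16/3}$, which describes the trunk. The explorations of $\CLE_4$ are not H\"older continuous of any order.

\subsection{The result for general $\rho$}

Let $\kappa>0$, $\rho\in(-2-\kappa/2,\kappa/2-2)$ and $\beta\in[-1,1]$, with $\beta=0$ and an arbitrary drift $\mu$ when $\rho=-2$. These are all the parameters for which $\SLE_\kappa^\beta(\rho)$ is defined and its driving function $W$ collides with its force point $O$. We call the process \emph{classical} if $|\beta|=1$ and $\rho>-2$. Put $m=\kappa-2\rho-4\in(0,2\kappa)$ and
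\begin{align*}
P_0(x)&=\frac{(x-4)(\kappa/2-x)}{\kappa},& \bar x_0&=2+\frac\kappa4,& p_0(x)&=\frac{x(\kappa+4-x)}{2\kappa},\\
P_1(x)&=\frac{(x-2)(m/2-x)}{\kappa},& \bar x_1&=1+\frac m4,& p_1(x)&=\begin{cases}p_0(x)-\frac{x^2}{2\kappa}&\text{if classical,}\\ p_0(x)&\text{otherwise.}\end{cases}
\end{align*}
A pair $(x_0,x_1)\in(0,\bar x_0]\times(0,\bar x_1]$ is \emph{admissible} if $p_1(x_1)\le p_0(x_0)$. Define
\begin{align}
H&=\max_{(x_0,x_1)\text{ admissible}}\ \min\Big(\frac{P_0(x_0)}{2p_0(x_0)},\frac{P_1(x_1)}{2p_1(x_1)}\Big),\label{eq:H}\\
D&=\max\big(p_0(\min(4,\kappa/2)),\ p_1(\min(2,m/2))\big).\notag
\end{align}
One has $H=0$ if $\kappa=8$ or $\rho=\kappa/2-4$, and $H>0$ otherwise. The maximum of $P_0/(2p_0)$ on $(0,\bar x_0]$ is \eqref{eq:H0}, and that of $P_1/(2p_1)$ on $(0,\bar x_1]$ is
\begin{equation}\label{eq:H1}
H_1=\frac1{2(\kappa+4)^2}\times\begin{cases}\big(\sqrt{\kappa m}-\sqrt{8\rho+32}\big)^2&\text{if classical,}\\[2pt] \big(\sqrt{(\kappa+2)m}-\sqrt{2\kappa+4\rho+24}\big)^2&\text{otherwise.}\end{cases}
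\end{equation}

\begin{theorem}\label{thm:main}
The following statements hold almost surely for $\SLE_\kappa^\beta(\rho)$.
\begin{enumerate}[(i)]
\item If $H>0$, the chain is generated by a curve $\gamma$. On every compact time interval, $\gamma$ is $h$-H\"older for all $h<H$ and has finite $p$-variation for all $p>D$. When $\rho<-6$ (which forces $\kappa>8$), we assert this only for intervals on which $\gamma$ avoids the origin.
\item Whenever the chain is generated by a curve $\gamma$, on every open time interval that contains a zero of $W-O$, the curve is $h$-H\"older for no $h>H$, and has infinite $p$-variation for all $p<D$.
\end{enumerate}
Moreover, $H=\min(H_0,H_1)$, except possibly for classical processes with $\kappa>12$.
\end{theorem}

Theorem~\ref{thm:cle} is the case $\rho=\kappa-6$. The value of the exponent appears to be new for the classical processes as well.

\subsection{Heuristics and sources of the method}

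Write $f_t=g_t^{-1}$ for the inverse Loewner maps, and
\[
F_t(y)=f_t(W_t+iy),\qquad u_t(y)=y\,|f_t'(W_t+iy)|.
\]
The H\"older exponent is governed by $\sup_tu_t(y)$ as $y\to0$. If $|W_t-O_t|$ is of order $v$, then the chain near time $t$ looks like an $\SLE_\kappa$ at scales below $v$, while at scales above $v$ it seems to be on its trunk. We label these two regimes by $\nu=0$ and $\nu=1$. In regime $\nu$, the sum of $u_t(y)^{p_\nu(x)}$ over the relevant time intervals of length $y^2$ should have mean about $y^{P_\nu(x)}$. Regime $0$ always lies at finer scales than regime $1$. This is the origin of the constraint in \eqref{eq:H}, which has the same form as in Derrida's generalized random energy model \cite{Der}.

Our martingales are exponentials of the martingale behind Sheffield's reverse coupling \cite{She16}. Estimating $f_t'$ through the reverse flow goes back to Rohde and Schramm \cite{RS05}, and showing sharpness by weighting this flow goes back to \cite{Law09,JVL}. In the classical case, a forward version of our boundary martingale was used by Schoug \cite{Sch} to study the points where the curve hits $\R$. Three further ingredients are needed here. A two-point martingale lets us use different moments in the two regimes. We have to show that the weighted flow does not degenerate, and this is where classical and non-classical processes differ. Finally, a branching argument replaces the second moment estimates of \cite{JVL}.

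\subsection{Outline of the paper}

Section~\ref{sec:sle} contains definitions and deterministic estimates, and Section~\ref{sec:mart} the martingales. Part (i) of Theorem~\ref{thm:main} is proved in Section~\ref{sec:upper}. We study the weighted flow in Section~\ref{sec:tilt} and deduce part (ii) in Section~\ref{sec:lower}. Section~\ref{sec:comments} contains some comments.

\section{Classical and generalized $\SLE_\kappa(\rho)$ processes}\label{sec:sle}

\subsection{Definition and time-reversal}

We refer to \cite[Section 3]{She09}, \cite[Section 3]{MSW17}, \cite{Leh} and \cite[Chapters XI and XII]{RY} for the facts in this subsection. Let
\[
\delta=1+2(\rho+2)/\kappa\in(0,2),\qquad \alpha=2-\delta=m/\kappa .
\]
Let $Z$ be $\sqrt\kappa$ times a reflecting Bessel process of dimension $\delta$ whose excursions are given independent signs of mean $\beta$. It is symmetric with respect to $\Fm(dz)=(1+\beta\operatorname{sign}z)|z|^{\delta-1}dz$. Let $\ell$ be its occupation density at $0$ with respect to $\Fm$, and let
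\[
I_t=\lim_{r\to0}\Big(\int_0^t1_{|Z_s|>r}\frac{ds}{Z_s}-c_r\ell_t\Big).
\]
Here $c_r=0$ if $\delta>1$, and $c_r=\int_{|z|>r}z^{-1}\Fm(dz)$ if $\delta<1$. If $\delta=1$, then $c_r$ is a constant proportional to $\mu$. One has $Z=Z_0+\sqrt\kappa B+(\rho+2)I$ for a Brownian motion $B$. The $\SLE_\kappa^\beta(\rho)$ chain is obtained by taking $Z_0=0$, $O=-2I$ and $W=O+Z$. By symmetry, we take $\beta=1$ in the classical case.

The suprema of $|Z-Z_0|$, $|I|$ and $\ell$ on $[0,1]$ have moments of all orders, uniformly in $Z_0$. By scaling and Kolmogorov's criterion, for each small $\eps>0$ the event
\[
G=\big\{\text{on $[0,1]$, $W$ and $O$ are $(\tfrac12-\eps)$-H\"older and $\ell$ is $(\tfrac\alpha2-\eps)$-H\"older, with constant $R$}\big\}
\]
has probability tending to $1$ as $R\to\infty$.

We use two forms of reversibility. First, when $Z_0=0$, the path of $Z$ up to an inverse local time is invariant in law under time-reversal. Second, for nonnegative functionals $\Phi$,
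\begin{equation}\label{eq:reversal}
\E_0\int_0^\infty\Phi\big((Z_{t-s})_{s\le t}\big)\,dt=\int\Fm(dz)\,\E_z\int_0^\infty\Phi\big((Z_s)_{s\le t}\big)\,d\ell_t .
\end{equation}
Indeed, both sides are the integral with respect to $dt\,\Fm(dz)$ of the mean of $\Phi$ under the bridge of length $t$ from $z$ to $0$, multiplied by the symmetric transition density.

The \emph{reverse flow} associated with a path $Z$ is defined, up to a real translation, by
\[
d\wt O=2\,dI,\qquad\wt W=\wt O+Z,\qquad\partial_s\phi_s(z)=\frac{-2}{\phi_s(z)-\wt W_s},\qquad\phi_0(z)=z .
\]
The functional $I$ is unchanged by time-reversal. Hence the reverse flow associated with $(Z_{t-s})_{s\le t}$ is given by $\wt W_s=W_{t-s}$, $\wt O_s=O_{t-s}$ and $\phi_s=g_{t-s}\circ f_t$. In particular $\phi_t=f_t$. Recall from \cite[Chapters 3 and 4]{Law05} that $\im\phi_s(z)$ increases, that $(\im\phi_s(z))^2\le(\im z)^2+4s$, and that
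\begin{equation}\label{eq:move}
|\phi_{s'}(z)-\phi_s(z)|\le C\Big(\sqrt{s'-s}+\sup_{[s,s']}|\wt W-\wt W_s|\Big),\qquad s\le s'.
\end{equation}

\subsection{Distortion estimates}

The symbols $\lesssim$ and $\asymp$ hide constants, which may depend on $R$, $\eps$ and the fixed parameters. We write $A\lea B$ for $A\lesssim y^{-C\eps}B$, where $C$ depends on neither $\eps$ nor $R$. By the Schwarz lemma, $u_t(y)\le\im F_t(y)\le\sqrt{y^2+4t}$.

\begin{lemma}\label{lem:distortion}
On $G$, if $y\le1$, $y'\in[y/2,2y]$, $t,t'\in[0,1]$ and $|t-t'|\le y^2$, then
\[
u_{t'}(y')\lea u_t(y),\qquad|F_{t'}(y')|\lea|F_t(y)|,\qquad|F_{t'}(y')-F_t(y)|\lea u_t(y).
\]
If the chain is generated by a curve $\gamma$ and $t+y^2\le1$, then $\operatorname{diam}\gamma[t,t+y^2]\gea u_t(y)$.
\end{lemma}

\begin{proof}
Suppose that $t\le t'$. The map $g_t\circ f_{t'}$ is a reverse flow run for time at most $y^2$. At $W_{t'}+iy'$, its derivative has modulus $\asymp1$, and its value is at hyperbolic distance $O(1)+O(\eps\log(1/y))$ from $W_t+iy$. The Koebe distortion theorem for $f_t$ gives the first and third estimates, and the Schwarz lemma gives the second. These comparisons go both ways, so they also cover $t>t'$.

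The image under $g_t$ of the hull created during $[t,t+y^2]$ has capacity $2y^2$ and radius $\lea y$ about $W_t$. Since capacity is at most a constant times radius times height, $\gamma[t,t+y^2]$ contains a point $f_t(z)$ with $\im z\gea y$ and $|z-W_t|\lea y$. By Koebe's theorems, this point is at distance $\gea u_t(y)$ from the boundary of $f_t(\HH)$, and this boundary contains $\gamma(t)$.
\end{proof}

In the classical case, the distance from $\wt O$ to a real point on its left increases under the reverse flow. So $f_t$ extends by reflection to a univalent map on $\C\setminus[O_t,\infty)$. The distortion theorem in this slit plane gives
\begin{equation}\label{eq:reflection}
\im F_t(v)\asymp u_t(v)\asymp v\,f_t'(O_t-v)\qquad\text{for $v\ge|Z_t|$, in the classical case.}
\end{equation}

\subsection{The exponents}

For $\nu\in\{0,1\}$, put $b_\nu=P_\nu'/p_\nu'$ and $\theta_\nu=p_\nu b_\nu-P_\nu$. Explicitly,
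\begin{equation}\label{eq:b}
b_\nu(x)=\frac{\bar x_\nu-x}{1+\kappa/4-x/2},\qquad\text{except that}\quad b_1(x)=\frac{\bar x_1-x}{1+\kappa/4-x}\quad\text{if classical.}
\end{equation}
Note that $\bar x_1<1+\kappa/4$ when $\rho>-2$. On $[0,\bar x_\nu]$, the functions $p_\nu$ and $P_\nu$ increase and $b_\nu$ decreases. Thus $\theta_\nu$ decreases, from $\theta_\nu(0)>0$ to $\theta_\nu(\bar x_\nu)\le0$. The derivative of $P_\nu/p_\nu$ has the sign of $\theta_\nu$. This ratio is therefore maximal at the zero $x_\nu^*$ of $\theta_\nu$, and its maximum is $b_\nu(x_\nu^*)=2H_\nu$. The values \eqref{eq:H0} and \eqref{eq:H1} come from the elementary identity
\[
\max_{0<x<c}\frac{(x-a)(b-x)}{x(c-x)}=\frac{\big(\sqrt{a(c-b)}-\sqrt{b(c-a)}\big)^2}{c^2},\qquad a,b\in(0,c).
\]

\begin{lemma}\label{lem:exponents}
If $\rho\le-4$, the maximum in \eqref{eq:H} is attained with $x_0=x_1$. If $H\ne\min(H_0,H_1)$, then the process is classical, $\kappa>12$, and there are $x_\nu\in(0,\bar x_\nu)$ such that
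\begin{equation}\label{eq:crossing}
p_0(x_0)=p_1(x_1),\qquad P_0(x_0)=P_1(x_1)\le2Hp_0(x_0),\qquad\theta_0(x_0)<0<\theta_1(x_1).
\end{equation}
\end{lemma}

\begin{proof}
Clearly $H\le\min(H_0,H_1)$, and $P_1(x)-P_0(x)=\delta-(\rho+4)x/\kappa$. If $\rho\le-4$, this difference is positive and $\bar x_1\ge\bar x_0$, so the pair $(x_0^*,x_0^*)$ gives $H=H_0$.

Now let $\rho>-4$, so that $p_1(\bar x_1)<p_0(\bar x_0)$, and assume $H<\min(H_0,H_1)$. The pair $(x_0^*,x_1^*)$ is then not admissible, so $p_0(x_0^*)<p_1(x_1^*)$. View $P_\nu/p_\nu$ as a function of $p=p_\nu(x)$. The minimum of these two functions is at most $2H$. The one with $\nu=0$ is therefore the larger at $p_0(x_0^*)$ and the smaller at $p_1(x_1^*)$. They agree somewhere in between, which gives \eqref{eq:crossing}.

It follows that $b_0(x_0)<b_1(x_1)$. In the non-classical case $x_0=x_1$, and this contradicts \eqref{eq:b}. In the classical case $b_1<1$, so $x_0>2$. Also $\min(4,\kappa/2)\le x_0^*<x_0<x_1<1+\kappa/4$. These inequalities force $\kappa>12$.
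\end{proof}

\section{Martingales for the reverse flow}\label{sec:mart}

Consider the reverse flow under $\PP_{Z_0}$. Let $z\in\HH$, or, in the classical case, $z<\wt O_0$. Put $a=2+\rho/2$ and
\[
z_s=\phi_s(z),\qquad\zeta=\frac1{z_s-\wt W_s},\qquad d_W=|z_s-\wt W_s|,\qquad d_O=|z_s-\wt O_s|.
\]
Let $Y_s=\im z_s$ if $z\in\HH$, and $Y_s=\phi_s'(z)$ if $z$ is real. In both cases $d\log Y=2|\zeta|^2ds$ and $d\log\phi'=2\zeta^2ds$. While $Z\ne0$, It\^o's formula gives
\begin{equation}\label{eq:ito}
\begin{split}
d\log(z_s-\wt W_s)&=-\sqrt\kappa\,\zeta\,dB-\big((2+\kappa/2)\zeta^2+2a\zeta/Z\big)ds,\\
d\log(z_s-\wt O_s)&=-2(\zeta/Z)\,ds .
\end{split}
\end{equation}

\begin{lemma}\label{lem:N}
The process $N=(1+\kappa/4)\log|\phi_s'(z)|+\log d_W-a\log d_O$ satisfies
\[
N_t=N_0-\sqrt\kappa\int_0^t\re\zeta\,dB\qquad\text{for all }t.
\]
\end{lemma}

\begin{proof}
The drifts cancel while $Z\ne0$, by \eqref{eq:ito}. If $\delta>1$, then $I$ is absolutely continuous and there is nothing more to prove. Otherwise we must check that the zero set of $Z$ does not contribute to $\Lambda=\log d_W-a\log d_O$. Fix a smooth odd function $\chi$ that vanishes on $[-1,1]$ and is the identity outside $[-2,2]$. Put $\chi_r=r\chi(\cdot/r)$. Then $\chi_r(Z)$ is a semimartingale with drift $(\rho+2)\chi_r'(Z)/Z+\kappa\chi_r''(Z)/2$.

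If $\delta<1$, then $X=\wt O-2Z/(\rho+2)$ is an affine function of $B$. As a smooth function of $(z_s,X,Z)$, the process $\Lambda$ satisfies $\partial_Z\Lambda=0$ at $Z=0$. Replace $Z$ by $\chi_r(Z)$ in this function and apply It\^o's formula. The integrands are locally bounded uniformly in $r$, and agree with those given by \eqref{eq:ito} when $|Z|\ge2r$. Since $Z_s\ne0$ for almost every $s$, we can let $r\to0$ by dominated convergence.

If $\delta=1$, then $\Lambda=\log|1-Z/(z_s-\wt O_s)|$. After we replace $Z$ by $\chi_r(Z)$, this vanishes near the zeros of $Z$, so It\^o's formula applies. The only integrand that is not uniformly bounded is a continuous process times $\chi_r''(Z_s)$. By continuity of the local times, the measures $\chi_r''(Z_s)ds$ have locally bounded variation, uniformly in $r$, and converge weakly to $(\int\chi'')\,d\ell=0$. We conclude as before.
\end{proof}

The bracket of $N$ is $(\kappa/4)\log(|\phi_s'(z)|Y_s/Y_0)$. The stochastic exponential of $(2x/\kappa)N$ is therefore a constant multiple of
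\[
M_s(z;x)=|\phi_s'(z)|^{p_0(x)}\,Y_s^{-x^2/(2\kappa)}\,d_W^{2x/\kappa}\,d_O^{-2ax/\kappa}.
\]
Since $\zeta$ is bounded, this is a martingale. For distinct $z,z'\in\HH$, we have $d\log(z_s-z_s')=2\zeta\zeta'ds$. Computing the joint bracket with this identity, we see that
\begin{equation}\label{eq:two}
M_s(z;x)\,M_s(z';x')\,\big(|z_s-z_s'|\,|z_s-\overline{z_s'}|\big)^{-xx'/\kappa}
\end{equation}
is a martingale for all real $x$ and $x'$. The exponents are related by
\begin{equation}\label{eq:algebra}
\begin{gathered}
p_0(x)-\frac{x^2}{2\kappa}+\frac{2x}\kappa=P_0(x)+2,\qquad p_0(x)-\frac{x^2}{2\kappa}-\frac{(\rho+2)x}\kappa=P_1(x)+\alpha,\\
p_0(x)+p_0(x')-xx'/\kappa=p_0(x+x').
\end{gathered}
\end{equation}

\section{H\"older continuity and finite $p$-variation}\label{sec:upper}

Fix an admissible pair $(x_0,x_1)$ and write $p=p_0(x_0)$ and $p'=p_1(x_1)\le p$. Fix $b\ge0$ and $c>0$ such that
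\begin{equation}\label{eq:gap}
P_0(x_0)\ge bp+c,\qquad P_1(x_1)\ge bp'+c .
\end{equation}
When $\rho\ge-6$, put $\omega=0$ and, for $K\ge1$,
\[
\Omega_y(K)=G\cap\{u_t(w)\le Kw^b\text{ for all }t\in[0,1],\ w\in[y,1]\}.
\]
When $\rho<-6$, we assume that $x_0=x_1$, and put $\omega=x_0|\rho+2|/(\kappa p)$ and $\Omega_y(K)=G$. Define
\[
\Sigma(y)=y^{-2}\int_0^1\big(u_t(y)\,|F_t(y)|^\omega\big)^p\,dt .
\]

\begin{proposition}\label{prop:moment}
For $y=2^{-n}$ and $K\ge1$, we have $\E[\Sigma(y);\Omega_y(K)]\lea K^{p-p'}y^{bp+c}$.
\end{proposition}

\begin{proof}
Put $x'=x_1-x_0$. Admissibility gives $x'\le0$ unless the process is classical. To each $t\le1$ we attach two dyadic scales. The first, $v\lesssim1$, is defined by $v/2<\max(|Z_t|,y)\le v$. The second is $w=v$ if $x'\le0$. If $x'>0$, it is a dyadic number in $[y,v]$ that maximizes $u_t(2w)$. There are $O(n^2)$ possible pairs $(v,w)$, so we may fix one and consider only the corresponding times.

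Run the reverse flow from time $t$. Let $\CM$ be $y^p(2w)^{p_0(x')}$ times the process \eqref{eq:two} for the points $W_t+iy$ and $W_t+2iw$, with parameters $x_0$ and $x'$. By \eqref{eq:algebra},
\begin{equation}\label{eq:initial}
\CM_0\asymp(y/w)^{P_0(x_0)+2}\,(w/v)^{P_0(x_1)+2}\,v^{P_1(x_1)+\alpha}.
\end{equation}

\emph{Step 1: the terminal value.} Write $z=F_t(y)$, $z'=F_t(2w)$, $u=u_t(y)$ and $u'=u_t(2w)$. We claim that on $\Omega_y(K)$,
\begin{equation}\label{eq:terminal}
(u|z|^\omega)^p\lea(Kw^b)^{p-p'}\,|z|^{-\alpha}\,\CM_t .
\end{equation}
At the end of the flow $\wt W=\wt O=0$, so that $\CM_t=u^pT_1T_2T_3$, where
\begin{gather*}
T_1=(u')^{p_0(x')}|z-z'|^{-x_0x'/\kappa},\qquad T_3=\big(|z|^{x_0}|z'|^{x'}\big)^{-(\rho+2)/\kappa},\\
T_2=(\im z)^{-x_0^2/(2\kappa)}(\im z')^{-x'^2/(2\kappa)}|z-\overline{z'}|^{-x_0x'/\kappa}\ge|z-\overline{z'}|^{-x_1^2/(2\kappa)}.
\end{gather*}
On $G$ we have $|z|,|z'|\lesssim1$, and so $T_2\gtrsim1$. If $\rho<-6$, then $T_1=1$ and $T_3=|z|^{\omega p}$, which gives \eqref{eq:terminal}. Assume from now on that $\rho\ge-6$.

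Suppose that $x'\le0$, so that $p_0(x')\le x'/2\le0$. Let $r=|z-z'|$. Integrating $|f_t'|$ along the vertical segment gives $r\lea Kw^b$, and Koebe's theorem gives $u'\lesssim\min(r,|z'|)$. By \eqref{eq:algebra},
\[
T_1\gtrsim r^{p_0(x_1)-p}(1+r/|z'|)^{|x'|/2}\gea(Kw^b)^{p_0(x_1)-p}(1+r/|z'|)^{|x'|/2}.
\]
If $\rho\ge-2$, then $0\le(\rho+2)/\kappa<1/2$ and $|z|/|z'|\le1+r/|z'|$, so $T_3\gtrsim(1+r/|z'|)^{-|x'|/2}$. If $-6\le\rho<-2$, then $T_3\gtrsim|z|^{x_0|\rho+2|/\kappa}\gtrsim|z|^\alpha$, because $(x_0-2)|\rho+2|\le\kappa$ and $\alpha=1+2|\rho+2|/\kappa$. This proves \eqref{eq:terminal} in the non-classical case. In the classical case, \eqref{eq:reflection} gives $|z-\overline{z'}|\le r+2\im z'\lea Kw^b$, and $T_2$ supplies the additional factor $(Kw^b)^{-x_1^2/(2\kappa)}$.

Suppose now that $x'>0$, so that the process is classical and $T_3\gtrsim1$. By the choice of $w$ and by \eqref{eq:reflection}, all points $F_t(y')$ with $y\le y'\le2v$ are at distance $\lea u'$ from each other and from $\R$. Hence $T_1T_2\gea(u')^{p'-p}\gtrsim(Kw^b)^{p'-p}$, and \eqref{eq:terminal} holds again.

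\emph{Step 2: a bound on the local time.} Consider a reverse flow on $[0,T]$, $T\le1$, whose driving processes satisfy the H\"older bounds in the definition of $G$. We claim that for the point $\wt W_0+iy$,
\begin{equation}\label{eq:localtime}
\int_0^Td_W^{-\alpha}\,d\ell\lea1 .
\end{equation}
We have $y\le d_W\lesssim1$. Fix a dyadic $r$ in this range and cut $[0,T]$ into intervals of length $r^2$, plus a remainder. If $d_W\le2r$ somewhere in one of these intervals, then $d_W\lea r$ throughout it by \eqref{eq:move}, so $\log Y$ increases there by $\gea1$. The total increase of $\log Y$ is $O(n)$. Thus there are $\lea1$ such intervals, and each carries local time $\lea r^\alpha$. Summing over $r$ gives \eqref{eq:localtime}.

\emph{Step 3: time-reversal.} Insert \eqref{eq:terminal} into the definition of $\Sigma(y)$. Then replace $\Omega_y(K)$ by the event $G_t$ that the H\"older bounds hold on $[0,t]$, and apply \eqref{eq:reversal}. The contribution of $(v,w)$ is
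\[
\lea(Kw^b)^{p-p'}y^{-2}\int_{v/2<\max(|Z_0|,y)\le v}\Fm(dZ_0)\ \E_{Z_0}\int_0^1\CM_t\,dA_t,\qquad dA_t=1_{G_t}d_W^{-\alpha}\,d\ell_t .
\]
Here $\CM$ is a positive martingale and $A$ is adapted, continuous and increasing. By \eqref{eq:localtime}, $A_1$ has a deterministic bound that is $\lea1$. Optional stopping at the inverse of $A$ gives $\E\int\CM\,dA\lea\CM_0$. Since $\Fm([-v,v])\asymp v^{2-\alpha}$, \eqref{eq:initial} shows that the contribution is
\[
\lea(Kw^b)^{p-p'}(y/w)^{P_0(x_0)}(w/v)^{P_0(x_1)}v^{P_1(x_1)}.
\]
If $w\ne v$, then $x_0<x_1\le\bar x_1<\bar x_0$, so that $P_0(x_1)\ge P_0(x_0)\ge bp'+c$. In all cases, \eqref{eq:gap} bounds the last display by a constant times $K^{p-p'}y^{bp+c}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By scaling, it is enough to consider $[0,1]$. Take $\eps$ small compared with $c$, and work on $G$.

We first show that, almost surely, $\Omega_y(K)$ holds for some $K$ and all $y$. Only $\rho\ge-6$ needs an argument. Take $K=3\cdot2^{bn_0}$. The inequality $\sup_tu_t(2^{-n})\le K2^{-bn}$ holds automatically for $n\le n_0$. Suppose that it first fails at $y=2^{-n}$. Then $\Omega_y(CK)$ holds by Koebe's theorem, while $\Sigma(y)\gea(Ky^b)^p$ by Lemma~\ref{lem:distortion}. By Proposition~\ref{prop:moment}, this has probability $\lea y^c$, uniformly in $K$. Summing over $n>n_0$ and letting $n_0\to\infty$ proves the claim. The Borel--Cantelli lemma now gives $\Sigma(y)\le y^{bp+c/2}$ for all small dyadic $y$.

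Let $\psi(z)=z|z|^\omega$, and let $\gamma_n$ be the linear interpolation of the values $\psi(F_t(2^{-n}))$, $t\in4^{-n}\mathbb Z\cap[0,1]$. The function $\gamma_{n+1}-\gamma_n$ is piecewise linear. By Lemma~\ref{lem:distortion}, its values at the vertices have $\ell^p$ norm $\lea\Sigma(2^{-n})^{1/p}$. So its $(b/2)$-H\"older norm (for $b<2$) and its $p$-variation norm (for $p\ge1$) are summable in $n$. Together with Lemma~\ref{lem:distortion}, this also shows that $F_t(y)$ converges uniformly in $t$, as $y\to0$, to a continuous function $\gamma(t)$. By \cite[Theorem 4.1]{RS05}, existence and continuity of this limit imply that $\gamma$ generates the chain. We have shown that $\psi\circ\gamma$ is $(b/2)$-H\"older and has finite $p$-variation. The map $\psi$ is the identity if $\rho\ge-6$, and is locally bi-Lipschitz away from $0$ in all cases.

It remains to choose the parameters. For $b<2H$, a maximizer in \eqref{eq:H} satisfies \eqref{eq:gap} for some $c>0$, and we can take $x_0=x_1$ if $\rho<-6$ by Lemma~\ref{lem:exponents}. For the variation, take $b=0$ and choose $x_0$ with $p_0(x_0)$ slightly larger than $D$. This is possible since $D<p_0(\bar x_0)$, and then $P_0(x_0)>0$. Take $x_1$ slightly larger than $\min(2,m/2)$, or $x_1=x_0$ if $\rho<-6$. Then $P_1(x_1)>0$ and the pair is admissible.
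\end{proof}

\section{The weighted reverse flow}\label{sec:tilt}

We treat the two regimes together. \emph{Type $1$} refers to our process started from $Z_0=0$. For it we put $\alpha_1=\alpha$ and $\tau_j=\inf\{t:\ell_t>j\}$. \emph{Type $0$} refers to ordinary $\SLE_\kappa$, with $\alpha_0=2$ and $\tau_j=j$. Section~\ref{sec:mart} applies to type $0$ if we set $a=0$ and omit everything that involves $\wt O$. For both types,
\[
\bar x_\nu=2+\kappa/4-a .
\]
We use the test point $e=i$, except that $e=-1$ for type $1$ in the classical case. Fix $\nu\in\{0,1\}$ and $x\in(0,\bar x_\nu)$, and write $b=b_\nu(x)$ and $\theta=\theta_\nu(x)$.

\begin{proposition}\label{prop:step}
For each $\eps>0$ there is $C$ such that the following holds for all large integers $J$, with $L=J^{1/\alpha_\nu}$. For each integer $j\in[J/2,J)$, let $z=f_{\tau_j}(W_{\tau_j}+e)$ and
\[
A_j=\Big\{|f_{\tau_j}'(W_{\tau_j}+e)|\ge L^{1-b-\eps},\quad\re(z/e)\ge L^{1-\eps},\quad|z|+\sup_{[0,\tau_j]}|W|\le CL\Big\}.
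\]
Then $\PP(A_j)\ge L^{\theta-\eps}/J$.
\end{proposition}

Start the reverse flow with $\wt W_0=\wt O_0=0$ and follow the point $e$. Let $\QQ$ be the law obtained by weighting with the martingale $M_s(e;x)$.

\begin{lemma}\label{lem:tilt}
Under $\QQ$, almost surely as $s\to\infty$, the distances $d_W$ and $d_O$ are $s^{1/2+o(1)}$, and so is $Y_s$ if $e=i$. Moreover $|\phi_s'(e)|=s^{(1-b)/2+o(1)}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
By reversibility, we may work with the reverse flow run until $\tau_j$. Let $\eps'$ be much smaller than $\eps$ and put $s=L^{2-4\eps'}$. Let $E$ be the event that the estimates of Lemma~\ref{lem:tilt} hold at time $s$ with errors at most $\eps'$ in the exponents. Then $\QQ(E)\to1$. By \eqref{eq:algebra}, $M_s\le L^{\alpha_\nu-\theta+O(\eps')}$ on $E$. Since $M_0=1$, we get $\PP(E)\ge L^{\theta-O(\eps')}/J$. The events $\{\sup_{[0,s]}|\wt W|>L\}$ and $\{\tau_{J/2}\le s\}$ have probability smaller than any power of $1/L$, so we can remove them from $E$.

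For type $1$, we have $|Z_s|\le2L$ on $E$. By scaling, with conditional probability at least $1/2$, we then have $\tau_j\lesssim L^2$ and $\sup_{[0,\tau_j]}|\wt W|\lesssim L$. The same is true for type $0$. If $e=i$, then during $[s,\tau_j]$ the height $Y$ increases by a factor at most $L^{O(\eps')}$, and $|\phi'|$ changes by at most that factor. If $e=-1$, both $d_O$ and $\phi'$ increase. Together with \eqref{eq:move}, this gives $A_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tilt}]
Put
\[
S=\log Y=2\int|\zeta|^2ds,\qquad U=4\int(\im\zeta)^2ds,\qquad\lambda_W=\log d_W-S,\qquad\lambda_O=\log d_O-S,
\]
so that $\log|\phi'|=S-U$. We have $S\to\infty$ under $\PP$, by \eqref{eq:move} and scaling. The same holds under $\QQ$, since the two laws are equivalent up to the time when $S$ reaches any given level.

By Girsanov's theorem, $N-(2x/\kappa)\langle N\rangle$ is a $\QQ$-local martingale. Its bracket is at most $\kappa S/2$, so its running supremum is $o(S)$. Written out, this says that
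\begin{equation}\label{eq:lln}
(\bar x_\nu-x)S-(1+\kappa/4-x/2)U+\lambda_W-a\lambda_O=o(S).
\end{equation}
Also, by \eqref{eq:ito}, while $Z\ne0$,
\begin{equation}\label{eq:lambdaO}
d\lambda_O=-\frac{\re(z_s-\wt O_s)}{Z}\,dS=-\Big(1+\frac{\re(z_s-\wt W_s)}Z\Big)dS .
\end{equation}
Thus $\lambda_O$ strictly decreases while $d_W<d_O/2$, and $|d\lambda_O|\le dS/(K-1)$ while $d_W>Kd_O$, for any $K>1$.

\emph{Step 1: the case $e=-1$.} Here $U=0$, $a>1$ and $\lambda_W\ge\lambda_O$. While $\lambda_W-\lambda_O$ exceeds a large constant, $(a-1)d\lambda_O\le(\bar x_1-x)dS$. Compare \eqref{eq:lln} at time $s$ and at the last earlier time when $\lambda_W-\lambda_O$ did not exceed this constant. We get $\lambda_W-\lambda_O=o(S)$. Then \eqref{eq:lln} gives
\[
\log d_W=\frac{1+\kappa/4-x}{a-1}S+o(S)=\frac S{1-b}+o(S).
\]
Since $s=\frac12\int d_W^2\,dS$, the lemma follows.

\emph{Step 2: a reduction when $e=i$.} Now $\lambda_W,\lambda_O\ge0$. It suffices to show that both are $o(S)$. Indeed, we then have $s=e^{2S+o(S)}$, and $U=bS+o(S)$ by \eqref{eq:lln} and \eqref{eq:b}.

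We have $dU=2e^{-2\lambda_W}dS$. The sum of the first two terms in \eqref{eq:lln} therefore increases while $\lambda_W$ exceeds a large constant. If $s'\le s$ is the last time when it did not, then
\begin{equation}\label{eq:last}
\lambda_W(s)\le a\big(\lambda_O(s)-\lambda_O(s')\big)+o(S).
\end{equation}
This settles type $0$. For type $1$, it shows that we only need to prove $\lambda_O=o(S)$.

\emph{Step 3: the case $\rho<-2$.} Here $a<1$. At a time when $\lambda_O$ equals its running maximum, we must have $d_W\ge d_O/2$. At such a time, \eqref{eq:last} gives
\[
\lambda_O-\log2\le\lambda_W\le\max(a,0)\lambda_O+o(S).
\]
Hence $\lambda_O=o(S)$.

\emph{Step 4: the case $\rho\ge-2$ and $|\beta|<1$.} Fix $K>1$. We start a \emph{trial} at the first time that $d_O/2\le d_W\le Kd_O$. If $r$ is the value of $d_O$ at that time, the trial ends when $d_O$ reaches $2r$ or when time $r^2$ has elapsed. The next trial is then defined in the same way. A trial \emph{succeeds} if $Y\ge\eta r$ when it ends. We show in Step 5 that, for a small constant $\eta>0$, the conditional probability of success is bounded below.

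Each trial also increases $S$ by a fixed amount with conditional probability bounded below. Indeed, all drifts added by the weighting are $O(1/r)$ as long as $d_W$ stays comparable to $r$. So, almost surely, the number of trials up to time $s$ is $O(S)$, and the longest run of failures among them has length $O(\log S)$. After a success, $\lambda_O\le\log(2/\eta)$. During a trial, $\lambda_O$ increases by at most $\log2$. Between trials, $d\lambda_O\le dS/(K-1)$. Hence $\lambda_O\le S/(K-1)+O(\log S)$, and $K$ is arbitrary.

\emph{Step 5: the probability of success.} By scaling, take $r=1$. We stop as soon as $Y\ge\eta$, since the trial is then successful.

We first bring $\wt W$ close to $z_s$. Under $\PP$, with probability bounded below, $Z$ visits both $2$ and $-2$ within time $\eta/100$, while $\wt O$ moves by less than $1/100$. To see this, note that by scaling and because $|\beta|<1$, the process $Z$ can cross a small neighborhood of $0$ in either direction with a small displacement of $\wt O$. Outside this neighborhood, $Z$ is a Brownian motion with bounded drift, which can travel arbitrarily fast. On this event, $z_s$ moves by at most $1/100$ as long as $d_W\ge2\eta$. So $\re(z_s-\wt W_s)$ would change sign, which shows that $d_W$ reaches $2\eta$, at a time when $|d_O-1|\le1/50$. The Girsanov drift is bounded until then. The $\QQ$-probability of getting there, or of succeeding earlier, is therefore also bounded below.

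From this state, $Y$ is likely to reach $\eta$. Since $x<\bar x_1\le1+\kappa/4$, we can choose $\xi\in(0,1)$ with $2x-2-\kappa/2+\kappa\xi/2<0$. By \eqref{eq:ito}, while $|Z|\ge1/2$, the $\QQ$-drift of $d_W^\xi$ is
\[
\xi d_W^\xi\Big(\big(2x-2-\tfrac\kappa2+\tfrac{\kappa\xi}2\big)(\re\zeta)^2+\big(2+\tfrac\kappa2\big)(\im\zeta)^2+O(|\zeta|)\Big).
\]
Moreover, $d_W^\xi(\im\zeta)^2ds\le Y^\xi|\zeta|^2ds=d(Y^\xi)/(2\xi)$. So there are constants $c_1,C_1>0$ and $\eta_0\in(0,1/4)$, independent of $\eta$, such that
\[
d_W^\xi-C_1Y^\xi+c_1\int d_W^{\xi-2}ds
\]
is a supermartingale until $Y=\eta$, $d_W=\eta_0$ or $|d_O-1|=1/4$. At this stopping time, $d_W^\xi$ and $\int d_W^{\xi-2}ds$ have expectation $O(\eta^\xi)$. Up to a constant, this integral bounds both the elapsed time and, by \eqref{eq:ito}, the change in $\log d_O$. If $\eta$ is small, then with probability at least $1/2$ we stop because $Y=\eta$, before the trial ends.
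\end{proof}

\section{Conclusion of the proof of Theorem~\ref{thm:main}}\label{sec:lower}

The last assertion of the theorem is contained in Lemma~\ref{lem:exponents}, so only part (ii) remains.

\subsection{Nested blocks}

Fix $x_\nu\in(0,\bar x_\nu)$ for $\nu=0,1$, and abbreviate $b_\nu=b_\nu(x_\nu)$ and $\theta_\nu=\theta_\nu(x_\nu)$. Fix a small $\eps$ and then a large $J$, and let $L_\nu=J^{1/\alpha_\nu}$.

A \emph{block} of type $\nu$ and size $y$ is a time interval of the form $[\tau_k,\tau_{k+y^{\alpha_\nu}}]$ for the process of that type. It is the union of $J$ blocks of size $y/L_\nu$, numbered $0,\dots,J-1$, whose increments are independent. For $j\ge J/2$, we \emph{select} the $j$th sub-block if $A_j$ occurs for the increments of the parent block, rescaled by $L_\nu/y$. This is decided before the sub-block begins. If $t$ and $t'$ are the starting times of a block and of a selected sub-block, then
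\begin{equation}\label{eq:chain}
u_{t'}(y/L_\nu)\ge L_\nu^{-b_\nu-O(\eps)}\,u_t(y),
\end{equation}
whatever happened before time $t$. This follows from the chain rule for $f_{t'}=f_t\circ(g_t\circ f_{t'})$ and the distortion theorem for $f_t$. When $e=-1$, we apply that theorem in the slit plane and use \eqref{eq:reflection}.

By Proposition~\ref{prop:step}, the mean number of selected sub-blocks is $2q_\nu$, with $q_\nu\ge L_\nu^{\theta_\nu-2\eps}$. The next lemma explains why this first moment is enough.

\begin{lemma}\label{lem:branch}
Suppose that an event $E$, determined by the increments of a block and possibly by independent randomness attached to it, has probability at least $\pi$. Then a block contains $n$ nested selected blocks, the smallest of which satisfies $E$, with probability at least $\min(1,q_\nu^n\pi)/(2J)$.
\end{lemma}

\begin{proof}
First take $n=1$, and let $E_j$ be the event $E$ for the $j$th sub-block. Using independent coins, shrink each $E_j$ so that it has probability $\pi'=\min(\pi,1/(2J))$. The event $E_j$ is independent of $A_j$ and of everything that precedes the $j$th sub-block. Thus
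\[
\PP\Big(\bigcup_jA_j\cap E_j\Big)\ge\sum_j\PP(A_j\cap E_j)-\sum_{j<k}\PP(A_j\cap E_j\cap E_k)\ge2q_\nu\pi'(1-J\pi')\ge q_\nu\pi'.
\]
The lemma follows by iterating the map $\pi\mapsto q_\nu\min(\pi,1/(2J))$.
\end{proof}

We also need to pass from type $1$ to type $0$. Take a block of type $1$, and translate and rescale it so that it is $[0,\tau_1]$. Let $R_0$ be a large constant. With positive probability, $|Z|$ reaches $R_0$ at a time $\sigma\le\min(1,\tau_1)$ before which $|W|$ is bounded by a constant. On this event, moving from time $0$ to time $\sigma$ changes $u$, at the scale of the block, by a bounded factor. We then regard $[\sigma,\sigma+1]$ as a block of type $0$.

Up to the starting time of the last of any sequence of nested selected blocks in $[\sigma,\sigma+1]$, the function $W$ moves by at most $2C$, with $C$ as in Proposition~\ref{prop:step}. If $R_0=2C+3$, then $|Z|$ stays in $[1,2R_0]$ during this time, so we remain inside the original block. While this is so, the density of the law of $W$ with respect to that of the driving function of $\SLE_\kappa$ is, by Girsanov's theorem,
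\[
|Z_t/Z_\sigma|^{\rho/\kappa}\exp\Big(-\frac{\rho(\rho+4-\kappa)}{2\kappa}\int_\sigma^t\frac{ds}{Z_s^2}\Big)\asymp1 .
\]
Hence Lemma~\ref{lem:branch} for type $0$ can be used inside any block of type $1$, at the cost of constant factors.

\subsection{Sharpness of the H\"older exponent}

Suppose that $\lambda\in[0,1]$ and
\begin{equation}\label{eq:entropy}
\theta_1>0,\qquad\lambda\theta_0+(1-\lambda)\theta_1>0.
\end{equation}
Put $\bar b=\lambda b_0+(1-\lambda)b_1$. Choose a sequence of pairs of integers $(n_0,n_1)$ along which $y=L_0^{-n_0}L_1^{-n_1}\to0$ and $L_0^{-n_0}=y^{\lambda+o(1)}$. If $\eps$ is small, then eventually $q_1^{n_1}\ge1$ and $q_0^{n_0}q_1^{n_1}\ge1$.

Fix a block of type $1$ and apply Lemma~\ref{lem:branch} twice. With probability bounded below, the block contains $n_1$ nested selected blocks of type $1$, followed by $n_0$ nested selected blocks of type $0$. With positive probability, this happens for infinitely many of our pairs $(n_0,n_1)$. The latter event depends only on the increments of the block, and its probability does not depend on the size of the block. By independence, almost surely every block with rational endpoints in local time contains a block for which it occurs. So does every open interval that contains a zero of $Z$.

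By \eqref{eq:chain} and Lemma~\ref{lem:distortion}, such an interval contains, for arbitrarily small $y$, a time $t$ with
\[
\operatorname{diam}\gamma[t,t+y^2]\ge y^{\bar b+O(\eps)}.
\]
Letting $\eps\to0$, we see that $\gamma$ is $h$-H\"older there for no $h>\bar b/2$.

Take $\lambda\in\{0,1\}$ and let $x_\nu\uparrow x_\nu^*$. This excludes every $h>\min(H_0,H_1)$. If $H<\min(H_0,H_1)$, take instead the points of \eqref{eq:crossing}, and let $\lambda$ increase to the value at which $\lambda\theta_0+(1-\lambda)\theta_1=0$. Since $\theta_\nu=p_0(x_0)b_\nu-P_0(x_0)$ for both values of $\nu$, we get $\bar b\to P_0(x_0)/p_0(x_0)\le2H$. So every $h>H$ is excluded in all cases.

\subsection{Sharpness of the variation index}

Let $0<p<D$. For some $\nu$, we can write $p=p_\nu(x_\nu)$ with $x_\nu<\bar x_\nu$ and $P_\nu(x_\nu)<0$. This means that $\theta_\nu>pb_\nu>0$. Use only blocks of type $\nu$, after passing to type $0$ at the start if $\nu=0$. Mark the blocks of generation $n$ independently with probability $\pi=q_\nu^{-n}$. Let $\mathcal N_n$ be the number of those that end a nested sequence of $n$ selected blocks. By Lemma~\ref{lem:branch}, $\E[\min(1,\pi\mathcal N_n)]$ is bounded below. Hence $\mathcal N_n\gtrsim q_\nu^n$ with probability bounded below.

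Arguing as above, every open interval that contains a zero of $Z$ contains, for arbitrarily small $y$, at least $y^{-\theta_\nu+O(\eps)}$ starting times $t$ of distinct blocks of size $y$, each with $\operatorname{diam}\gamma[t,t+y^2]\ge y^{b_\nu+O(\eps)}$. An interval of length $y^2$ contains at most $y^{-O(\eps)}$ of these times; for $\nu=1$, this is the H\"older continuity of $\ell$. We can thus keep a family of disjoint intervals for which the sum of the $p$th powers of the diameters is at least $y^{pb_\nu-\theta_\nu+O(\eps)}$. This tends to infinity if $\eps$ is small, which completes the proof of Theorem~\ref{thm:main}. \qed

\section{Comments}\label{sec:comments}

\subsection{Special cases}

When $\rho=0$ and $\kappa>4$, the chain is an ordinary $\SLE_\kappa$, and our formula gives $H=H_0$, in agreement with \cite{JVL}. As $\rho\downarrow-2-\kappa/2$, the exponent $H_1$ converges to the value of \eqref{eq:H0} at $16/\kappa$. This matches the interpretation of that limit as $\SLE_{16/\kappa}$ in \cite{MSW17}. For $\max(\kappa/2-4,-2-\kappa/2)<\rho<-2$, one finds
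\[
D=\frac{(\kappa-2\rho-4)(\kappa+2\rho+12)}{8\kappa},
\]
which is the dimension computed by Miller \cite{Mil} for $|\beta|=1$.

The constraint in \eqref{eq:H} cannot always be dropped. For the classical process with $\kappa=10^4$ and $\rho=160$, one has $H_0\approx0.47981<H_1\approx0.47986$. However, the maximum of $P_1/(2p_1)$ subject to $p_1\le p_0(x_0^*)$ is about $0.4781$. So $H<\min(H_0,H_1)$ for these values, and the worst increments use both regimes.

\subsection{What is not settled here}

When $\kappa=8$ or $\rho=\kappa/2-4$, we show that there is no H\"older modulus, but we obtain no other modulus and no upper bound on the variation index. It would be natural to look for a logarithmic modulus for the explorations of $\CLE_4$, like the one known for $\SLE_8$ \cite{KMS}. We also expect that the restriction near the origin for $\rho<-6$ can be removed. It is used only to bound $T_3$ in the proof of Proposition~\ref{prop:moment}, and it does not concern any CLE exploration.

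\end{document}
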